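\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ccc}{CC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\coA}{\mathcal{A}'}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the complement of a non-closed coamoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
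Forsg{\aa}rd and Johansson asked whether the normalized volume $V$ of the Newton polytope bounds the number of components of the complement of a hypersurface coamoeba when no closure is taken. We show that this fails in every dimension $n\geq2$, and that the maximal number of components has order of magnitude exactly $V^{n-1}$. For the Newton polytope $[0,d]^n$ the order of magnitude is $d^{\lfloor (n+1)^2/4\rfloor}$. The bound $V$ does hold for generic coefficients. The upper bounds rest on an order map which also detects components without interior points.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Laurent polynomial
\[
f(z)=\sum_{\alpha\in A}c_\alpha z^\alpha
\]
in $n$ variables, whose Newton polytope $\Delta$ has full dimension and normalized volume $V$. Taking logarithms of the moduli of the coordinates sends its zero locus in $(\C^*)^n$ onto the amoeba. Taking arguments sends it onto the \emph{coamoeba} $\coA(f)\subset\T^n=\R^n/2\pi\Z^n$. Thus $\theta$ belongs to the complement of $\coA(f)$ precisely when $f$ has no zero on the rotated orthant $e^{i\theta}\R^n_{>0}$.

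The order map of \cite{FPT} labels the components of the complement of the amoeba by distinct lattice points of $\Delta$. For coamoebas, attention has mostly gone to the closure of $\coA(f)$, whose complement components index Euler--Mellin integrals \cite{BFP}. Their number was conjectured to be at most $V$. A proof was proposed by Nisse \cite{N}, and the case $n=2$ was proved independently in \cite{FJ1}; see \cite[Section 2]{F} for the history.

The complement of $\coA(f)$ itself can have further components, which have no interior and disappear when the closure is taken. Forsg{\aa}rd and Johansson \cite{FJ2} constructed an order map for the \emph{lopsided} coamoeba, and found a non-closed lopsided coamoeba with six complement components and $V=5$. They left it as an open problem whether $V$ is the correct bound for $\coA(f)$; see the end of \cite[Section 4]{FJ2}.

Our main result, Theorem \ref{thm:main}, solves this problem and finds the correct order of growth. For each $n\geq2$ there are constants $c_n,C_n>0$ such that
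\[
c_nV^{n-1}\;\leq\;\max_f\,\big|\ccc(\coA(f))\big|\;\leq\;C_nV^{n-1}.
\]
Here $\ccc$ denotes the set of components of the complement, and $f$ runs over all polynomials whose Newton polytope has normalized volume at most $V$. The volume bound fails for $n=2$ as well (Example \ref{ex:plane}). For the cube $[0,d]^n$, where the volume has order $d^n$, the maximum has order $d^{\lfloor(n+1)^2/4\rfloor}$ (Theorem \ref{thm:cube}). In contrast, for every support $A$ the volume bound holds for almost all coefficients (Theorem \ref{thm:generic}).

The additional components come from factors of truncations of $f$ which become real on a rotated orthant. This happens along certain affine subspaces, which we call \emph{real flats}. The zeros of these factors cut the orthant into chambers, and our order map records winding numbers chamber by chamber. The count for the largest flat recovers the volume bound for the closed coamoeba. We need a stronger form of that bound, and prove it from scratch.

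The paper is arranged as follows. Section \ref{sec:prel} treats convexity and the shell. Real flats are introduced and counted in Section \ref{sec:flats}. Section \ref{sec:order} constructs the order map and bounds the contribution of one flat. Section \ref{sec:count} sums these contributions and gives matching examples.

\subsection{Notation}
Put $f_\theta(x)=f(e^{x+i\theta})$. Let $\Omega=\Omega(f)\subset\R^n$ be the set of $\theta$ such that $f_\theta$ has no zero on $\R^n$; it is the lift of the complement of $\coA(f)$. The Newton polytope of $g$ is $\Delta_g$, and the truncation of $f$ to a face $\Gamma$ is $f_\Gamma$. Volumes are normalized so that a unimodular simplex in the space at hand has volume one, and mixed volumes so that $\MV(P,\dots,P)=\vol P$. Exponents inside $\MV$ indicate repetition. The number of faces of $P$ is $\nu(P)$, and $\nu=\nu(\Delta)$. We say that $P$ \emph{fits into} $Q$ if a translate of $P$ lies in $Q$. Finally, $X\lesssim Y$ means $X\leq CY$ with $C$ depending only on $n$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

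\section{Preliminaries}
\label{sec:prel}

For the closed coamoeba, convexity of the complement components follows from Bochner's tube theorem. As $\Omega$ need not be open, we require a tube theorem over a curve, of the kind found in \cite{BD,K}. The classical Fourier argument suffices here.

\begin{proposition}
\label{pro:convex}
Every connected component of $\Omega$ is convex.
\end{proposition}

\begin{proof}
The coamoeba is a semialgebraic subset of $(S^1)^n$. Hence two points $\theta_0,\theta_1$ of a component are joined in $\Omega$ by a path $\theta_t$ which is smooth outside finitely many $t$ and has compact semialgebraic image in $(S^1)^n$. A continuous semialgebraic function on a closed semialgebraic set grows at most polynomially \cite[Section 2.6]{BCR}. Applied to $1/|f|$, in the coordinates $z_j^{\pm1}$, this gives $|f_{\theta_t}(x)|\geq ce^{-C|x|}$ uniformly in $t$. So $h(w)=e^{-\sum w_j^2}/f(e^w)$ is a Schwartz function on $\R^n+i\theta_t$, uniformly in $t$. The integral
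\[
\hat h(s)=\int_{\R^n+i\theta_t}h(w)e^{-i\ip sw}\,dw
\]
does not depend on $t$, because the $t$-derivative of the integrand is a divergence. In particular $e^{-\ip s{\theta_t}}\hat h(s)$ is integrable for $t=0,1$. By convexity of the exponential,
\[
H(w)=(2\pi)^{-n}\int_{\R^n}\hat h(s)e^{i\ip sw}\,ds
\]
converges uniformly for $\operatorname{Im}w\in[\theta_0,\theta_1]$. By Fourier inversion, $H=h$ on $\R^n+i\theta_0$.

Fix $x\in\R^n$ and put $w=x+i\theta_0+\zeta(\theta_1-\theta_0)$. The function $H(w)f(e^w)-e^{-\sum w_j^2}$ is continuous on the strip $0\leq\operatorname{Im}\zeta\leq1$, holomorphic inside, and zero for real $\zeta$. It therefore vanishes identically, so $f(e^w)\neq0$ on the strip. Thus $[\theta_0,\theta_1]\subset\Omega$.
\end{proof}

For $\theta\in\Omega$, let $\phi_\theta$ be a continuous argument of $f_\theta$ on $\R^n$. A monomial \emph{dominates} at $x$ if its modulus exceeds the sum of the moduli of the others. The monomial of a vertex $v$ dominates on a convex set, which contains the tail of every ray directed into the interior of the normal cone at $v$. Along these rays $\phi_\theta$ has a common limit $\Phi_\theta(v)$, and
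\begin{equation}
\label{eq:dom}
|\phi_\theta(x)-\Phi_\theta(v)|<\pi/2\qquad\text{if $v$ dominates at $x$.}
\end{equation}
Having fixed values of $\arg c_v$, we define integers $k_\theta(v)$ by
\begin{equation}
\label{eq:k}
\Phi_\theta(v)=\arg c_v+\ip v\theta-2\pi k_\theta(v).
\end{equation}
The function $k_\theta$ is defined up to an additive constant. With this understanding it is constant on the components of $\Omega$, by \eqref{eq:dom} and Proposition \ref{pro:convex}. Translating $\theta$ by $2\pi m$, where $m\in\Z^n$, adds $\ip vm$ to $k_\theta(v)$.

Let $\Gamma=[v,w]$ be an edge of $\Delta$. Write $w-v=\ell u$ with $u$ primitive and $\ell>0$, so that $f_\Gamma=c_vz^v\prod_{j=1}^\ell(1-z^u/\rho_j)$. Then $\coA(f_\Gamma)$ consists of the hyperplanes $\ip u\theta\equiv\arg\rho_j$ modulo $2\pi$. Their union over all edges is the \emph{shell}, and the components of its complement are its \emph{cells}. Let $\sigma$ be the $2\pi$-periodic function with $\sigma(\psi)=\psi-\pi$ on $(0,2\pi)$. This is the variation of $\arg(1-re^{i\psi})$ as $r$ runs from $0$ to $\infty$. Put
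\[
J_{vw}(\theta)=\frac1{2\pi}\Big(\arg c_w-\arg c_v+\ip{w-v}\theta-\sum_j\sigma\big(\ip u\theta-\arg\rho_j\big)\Big).
\]
This is a nondecreasing step function of $\ip{w-v}\theta$, which jumps exactly on $\coA(f_\Gamma)$.

\begin{lemma}
\label{lem:edge}
Let $\theta\in\Omega$. If $\theta\notin\coA(f_\Gamma)$, then $k_\theta(w)-k_\theta(v)=J_{vw}(\theta)$. If $\ip u\theta\equiv\arg\rho_j$ for exactly one $j$, then $k_\theta(w)-k_\theta(v)$ is one of the two one-sided limits of $J_{vw}$ at $\theta$.
\end{lemma}

\begin{proof}
Choose $\eta$ attaining its maximum on $\Delta$ exactly along $\Gamma$, and $\gamma$ with $\ip u\gamma=1$. As $T\to\infty$,
\[
h_T(\zeta)=(z^{-v}f)(e^{T\eta+i\theta+\zeta\gamma})\longrightarrow c_v\prod_j\big(1-e^{\zeta+i\ip u\theta}/\rho_j\big)
\]
locally uniformly in $\zeta\in\C$. Take first $S$ and then $T$ large. The variation of $\arg h_T$ along $[-S,S]$ is then arbitrarily close to $\Phi_\theta(w)-\Phi_\theta(v)$, which proves the first claim. In the second case $h_T$ has exactly one zero near $[-S,S]$, and this zero is not real. We may therefore shift the path a small fixed distance to the opposite side before passing to the limit.
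\end{proof}

We shall use three results on lattice polytopes. Bernstein's theorem \cite{Be} bounds the number of isolated solutions in $(\C^*)^a$ of $a$ equations by the mixed volume of their Newton polytopes. Next, if $P_1,\dots,P_a$ are parallel to a rational subspace $L$ of dimension $a$, and $\pr$ is the projection along $L$, then
\begin{equation}
\label{eq:product}
\MV(P_1,\dots,P_a,\Delta^{n-a})=\MV_L(P_1,\dots,P_a)\,\vol(\pr\Delta),
\end{equation}
see \cite[Section 5.3]{S}. Lastly, by a theorem of B\'ar\'any and Larman \cite{BL}, every lattice polytope $P$ of dimension $b$, where $1\leq b\leq n$, satisfies
\begin{equation}
\label{eq:BL}
\nu(P)\lesssim(\vol P)^{(b-1)/(b+1)}.
\end{equation}

\section{Real flats}
\label{sec:flats}

As in \cite{F}, a Laurent polynomial $g$ is called \emph{real at $\theta$} if $g_\theta$ is a constant multiple of a real function. This prescribes the values of $\ip{\alpha-\alpha'}\theta$ modulo $\pi$, for all exponents $\alpha,\alpha'$ of $g$.

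\begin{lemma}
\label{lem:codim}
If $g$ is irreducible and not real at $\theta$, then the zero set of $g_\theta$ has codimension at least two. In particular it does not disconnect any connected open set.
\end{lemma}

\begin{proof}
The polynomial $g(e^{i\theta}r)$ and the polynomial with conjugate coefficients are irreducible, have the same support, and are not proportional. So they are coprime, and both vanish at every real zero of the first.
\end{proof}

Let $\G$ be the finite set of irreducible factors, up to units, of the truncations of $f$ to proper faces of $\Delta$.

\begin{definition}
For $\theta\in\R^n$, let $L$ be the linear span of the directions of the polytopes $\Delta_g$, taken over those $g\in\G$ which are real at $\theta$. The affine subspace $E(\theta)=\theta+L^\perp$ is the \emph{real flat} of $\theta$.
\end{definition}

There are finitely many real flats modulo $2\pi\Z^n$, and we always count them in this sense. For a real flat $E$, let $\G_E$ consist of the $g\in\G$ which are real on all of $E$. If $E(\theta)=E$, these are exactly the members of $\G$ which are real at $\theta$.

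Write $a=\codim E$ and $b=\dim E$. After a unimodular change of variables and a rotation, we may assume that $L=\R^a\times0$ and $E=0\times\R^b$. Write $z=(z',z'')$ and $x=(y,x'')$ accordingly. Up to units, the members of $\G_E$ are real polynomials in $z'$. The \emph{chambers} of a subset $S\subset\G_E$ are the components of the set of $y\in\R^a$ such that $g(e^y)\neq0$ for all $g\in S$.

For $b\geq1$, let $\Delta_E\subset\R^b$ be the projection of $\Delta$, and put
\[
f^y(z'')=f(e^y,z'')=\sum_\beta c_\beta(y)\,(z'')^\beta .
\]
For generic $y$ the Newton polytope of $f^y$ is $\Delta_E$. We attach three numbers to $E$:
\begin{itemize}
\item $V_E=\vol\Delta_E$;
\item $\kappa_E$, the number of chambers of $\G_E$;
\item $\mu_E$, the largest number of components of $\{y\mid c_v(y)c_w(y)\neq0\}$, as $[v,w]$ runs over the edges of $\Delta_E$.
\end{itemize}
If $v$ is a vertex of $\Delta_E$, then $c_v(y)(z'')^v$ is a truncation of $f$ to a proper face. By Lemma \ref{lem:codim}, the components counted by $\mu_E$ are therefore chambers of a subset of $\G_E$, with a set of codimension at least two removed. In particular $\mu_E\leq\kappa_E$.

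For $\mathbf g=(g_1,\dots,g_a)\in\G_E^a$, put $m(\mathbf g)=\MV_L(\Delta_{g_1},\dots,\Delta_{g_a})$. If $m(\mathbf g)>0$, the differences of exponents within the $g_j$ generate a sublattice of finite index $I(\mathbf g)$ in $L\cap\Z^n$. The quotient $m(\mathbf g)/I(\mathbf g)$ is the mixed volume relative to this sublattice, so it is a positive integer. Such a tuple determines $L$, and it belongs to $\G_E^a$ for at most $2^aI(\mathbf g)$ flats $E$ of codimension $a$.

The next lemma follows the usual critical point method for counting chambers (compare \cite{W}), while keeping track of this index.

\begin{lemma}
\label{lem:chambers}
Let $a\geq1$, and assume that the directions of the Newton polytopes of $S\subset\G_E$ span $L$. Then the number of chambers of $S$ is
\[
\lesssim\sum_{\mathbf g\in S^a,\ m(\mathbf g)>0}\frac{m(\mathbf g)}{I(\mathbf g)}\;\leq\;\vol\Big(\sum_{g\in S}\Delta_g\Big).
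\]
\end{lemma}

\begin{proof}
Normalize each $g\in S$ to have a nonzero constant term. Choose a basis $\beta_1,\dots,\beta_a$ of $L$ among the exponents of the members of $S$. Consider the compact set $B\subset\R^a$ given by
\[
g(e^y)\notin(-\varepsilon_g,\varepsilon'_g)\quad(g\in S),\qquad -R_l\leq\ip{\beta_l}y\leq R'_l\quad(1\leq l\leq a).
\]
For small $\varepsilon_g,\varepsilon_g'$ and large $R_l,R_l'$, every chamber contains a component of $B$. Each bounding hypersurface has an equation $h=0$ whose support lies in that of an associated $g\in S$. At most $2a+2$ equations are associated with the same $g$.

By Sard's theorem we may assume that the hypersurfaces meet transversally, and choose a nonzero linear form $\lambda$ which is a Morse function on each of their intersections. The minimum of $\lambda$ on a component of $B$ is then a nondegenerate critical point on an intersection $h_1=\dots=h_p=0$, where $1\leq p\leq a$. Let $g_1,\dots,g_p$ be the associated members of $S$, and put $N=\sum_j\Delta_{g_j}$.

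At the critical point some maximal minor of $(\partial h_j/\partial y_l)$ is nonzero. Append the row $d\lambda$ to this matrix, and take the $a-p$ minors of size $p+1$ which contain the chosen one. Together with $h_1,\dots,h_p$ they form a system having our point as a nondegenerate solution. The Newton polytopes of these minors lie in $N$. All exponents of the system lie in the lattice generated by the exponents of $g_1,\dots,g_p$, and this lattice has finite index $I$ since there is an isolated solution. Applying Bernstein's theorem in this lattice, we find that the intersection carries at most
\[
\binom ap\,\MV_L(\Delta_{g_1},\dots,\Delta_{g_p},N^{a-p})\big/I
\]
critical points. Expanding $N$ gives terms $m(\mathbf g)/I(\mathbf g)$, in which $\mathbf g$ has the set of entries $\{g_1,\dots,g_p\}$. When we sum over all intersections, each $\mathbf g$ occurs a number of times bounded in terms of $a$. The second inequality is multilinearity.
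\end{proof}

Let $\Sigma$ be the Minkowski sum of the proper faces of $\Delta$. Then $\sum_{g\in\G}\Delta_g$ fits into $\Sigma$, and $\Sigma$ fits into $\nu\Delta$.

\begin{proposition}
\label{pro:flats}
Let $1\leq a\leq n-1$.
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{\codim E=a}\kappa_EV_E\lesssim\MV(\Sigma^a,\Delta^{n-a})\leq\nu^aV$.
\item[(ii)] $\mu_E\lesssim V/V_E$ for every real flat $E$ of codimension $a$.
\item[(iii)] At most $2^n\nu^{n-1}V$ real flats of dimension zero lie on no real flat of dimension one. For $n=2$ there are none.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem:chambers} to each $\G_E$. A tuple $\mathbf g$ occurs for at most $2^aI(\mathbf g)$ flats. By \eqref{eq:product}, the sum is therefore
\[
\lesssim\sum_{\mathbf g\in\G^a}\MV(\Delta_{g_1},\dots,\Delta_{g_a},\Delta^{n-a})\leq\MV(\Sigma^a,\Delta^{n-a}).
\]

(ii) Let $S$ consist of the members of $\G_E$ dividing $c_vc_w$, together with at most $a$ further members chosen so that $L$ is spanned. Then $N=\sum_{g\in S}\Delta_g$ fits into $(a+2)\Delta$. So $\vol(N)\,V_E\leq(a+2)^aV$ by \eqref{eq:product}, and Lemma \ref{lem:chambers} applies.

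(iii) Let $E=\{\theta\}$. If all $\Delta_g$ with $g\in\G_E$ are segments, choose $n-1$ of them with independent directions. The corresponding factors are real on a line through $\theta$, and this line is the real flat of its generic point. This always applies when $n=2$.

Otherwise there is a tuple $\mathbf g\in\G_E^n$ with $g_1=g_2$ and $m(\mathbf g)>0$. Its entries are simultaneously real at no more than $2^nI(\mathbf g)\leq2^nm(\mathbf g)$ points. The sum of $m(\mathbf g)$ over all such tuples is at most $\sum_\Gamma\MV(\Gamma,\Gamma,\Sigma^{n-2})\leq\nu^{n-1}V$.
\end{proof}

\section{The order map on a real flat}
\label{sec:order}

We begin with a test for two distinct points $\theta_1,\theta_2\in\Omega$ to lie in the same component. Like \cite[Lemma 2.3]{FJ2}, it rests on the argument principle in a strip. Put $\xi=\theta_2-\theta_1$. Let $h_+$ and $h_-$ be the maximum and minimum of $\xi$ on $\Delta$, and let $f^\pm$ be the truncations to the faces where they are attained. Put $U_\pm=\{x\mid f^\pm_{\theta_1}(x)\neq0\}$. As $s\to\pm\infty$, the quotient $(f_{\theta_2}/f_{\theta_1})(x+s\xi)$ tends to $e^{ih_\pm}$ locally uniformly on $U_\pm$. Hence
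\[
\delta_\pm(x)=\frac1{2\pi}\Big(h_\pm-\lim_{s\to\pm\infty}(\phi_{\theta_2}-\phi_{\theta_1})(x+s\xi)\Big)
\]
is a locally constant, integer valued function on $U_\pm$. By \eqref{eq:dom},
\begin{equation}
\label{eq:delta}
\delta_\pm(x)=k_{\theta_2}(v)-k_{\theta_1}(v)\qquad\text{if the vertex $v$ dominates in $f^\pm$ at $x$.}
\end{equation}

\begin{lemma}
\label{lem:strip}
If $\delta_+=\delta_-$ on $U_+\cap U_-$, then $[\theta_1,\theta_2]\subset\Omega$.
\end{lemma}

\begin{proof}
The function $\zeta\mapsto f(e^{x+i\theta_1+\zeta\xi})$ has no zeros on the boundary of the strip $0<\operatorname{Im}\zeta<1$. For $x\in U_+\cap U_-$, the argument principle on long rectangles shows that it has $\delta_+(x)-\delta_-(x)=0$ zeros inside. Since $U_+\cap U_-$ is dense, Hurwitz's theorem excludes zeros for every $x\in\R^n$.
\end{proof}

Now let $E$ be a real flat of dimension $b\geq1$, with coordinates as in Section \ref{sec:flats}. Put
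\[
E^\circ=\{\theta\in\Omega\mid E(\theta)=E\}\quad\text{if }b\geq2,\qquad E^\circ=E\cap\Omega\quad\text{if }b=1.
\]
Let $\theta\in E^\circ$, let $v$ be a vertex of $\Delta_E$, and suppose that $c_v(y)\neq0$. Denote by $\Phi_\theta(v,y)$ the limit of $\phi_\theta(y,x'')$ along a ray directed into the interior of the normal cone at $v$. It is continuous in $y$. For each component $C$ of $\{c_v\neq0\}$, fix a point $y_C\in C$ and a value of $\arg c_v(y_C)$. As in \eqref{eq:k}, define integers by
\[
\Phi_\theta(v,y_C)=\arg c_v(y_C)+\ip v\theta-2\pi k_\theta(v,C).
\]

\begin{definition}
The \emph{order} $\ord_E(\theta)$ is the vector of all integers $k_\theta(v,C)$, modulo addition of a common constant.
\end{definition}

For $\theta_1,\theta_2\in E^\circ$, the integer
\[
\delta(v,y)=\frac1{2\pi}\big(\ip v{\theta_2-\theta_1}-\Phi_{\theta_2}(v,y)+\Phi_{\theta_1}(v,y)\big)
\]
is continuous in $y$. It therefore equals $k_{\theta_2}(v,C)-k_{\theta_1}(v,C)$ for all $y\in C$.

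\begin{theorem}
\label{thm:order}
For $\theta_1,\theta_2\in E^\circ$ the following are equivalent.
\begin{enumerate}
\item[(i)] The two points lie in the same component of $\Omega$.
\item[(ii)] $\ord_E(\theta_1)=\ord_E(\theta_2)$.
\item[(iii)] For every edge $[v,w]$ of $\Delta_E$, each component of $\{c_vc_w\neq0\}$ contains a point $y$ with $\delta(v,y)=\delta(w,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), the argument $\phi_\theta$ can be chosen continuously along $[\theta_1,\theta_2]$. Then (ii) follows from \eqref{eq:dom} for the polynomials $f^{y_C}$. Clearly (ii) implies (iii).

Assume (iii) and $\theta_1\neq\theta_2$. As the edge graph of $\Delta_E$ is connected, $\delta(v,y)$ is independent of $v$ for every generic $y$. We claim that each component of $U_+\cap U_-$ is obtained from a set $C\times\R^b$, with $C$ open and connected, by removing the zeros of $f^+_{\theta_1}f^-_{\theta_1}$. For $b=1$ this is clear, since $f^\pm$ are monomials in $z''$. For $b\geq2$, the factors of $f^\pm$ which are real at $\theta_1$ depend only on $z'$, and Lemma \ref{lem:codim} applies to the others.

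Choose a generic $y\in C$. Then choose $x''$ far out in a generic direction, so that vertices $v_\pm$ of $\Delta_E$ dominate in $(f^\pm)^y$. The point $x=(y,x'')$ lies in the given component. By \eqref{eq:delta} for $f^y$,
\[
\delta_+(x)=\delta(v_+,y)=\delta(v_-,y)=\delta_-(x).
\]
Lemma \ref{lem:strip} now gives (i).
\end{proof}

To count orders we need one combinatorial result. Call an integer function $k$ on the vertices of $\Delta$ \emph{admissible} if there is a point $\theta$ off the shell such that $k(w)-k(v)=J_{vw}(\theta)$ for all edges. The cell of $\theta$ is then determined by $k$. Let $M\cong\Z^{n+1}$ be the group of integral affine functions. Adding an element of $M$ to $k$ translates the cell by an element of $2\pi\Z^n$.

The proof below combines a decomposition in the style of Brion's formula \cite{Br} with the triangularity argument familiar from exceptional collections of line bundles.

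\begin{proposition}
\label{pro:rank}
For every $n\geq1$, there are at most $V$ admissible functions modulo $M$.
\end{proposition}

\begin{proof}
\underline{Part 1:} Let $\delta$ be the difference of two admissible functions. Let $\xi$ be the difference of corresponding points $\theta$, chosen generically in their cells. Since $J_{vw}$ is monotone, $\delta$ weakly increases along every edge along which $\xi$ increases. If $X$ is a polytope spanned by vertices of $\Delta$, put $[X]=1$ if $\delta\geq0$ at all vertices of $X$, and $[X]=0$ otherwise.

Let $P$ be a face of $\Delta$. On each face $F$ of $P$, the function $\delta$ is minimal at the $\xi$-lowest vertex and maximal at the $\xi$-highest one. The faces of $P$ contained in an open half-space form a complex which is empty or contractible. Consequently, the sum of $(-1)^{\dim F}$ over the faces of $P$ with a given lowest vertex is $1$ for the top vertex of $P$, and $0$ for the others. Grouping faces by their lowest vertex, we obtain
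\begin{equation}
\label{eq:euler}
\sum_{F\subset P}(-1)^{\dim F}[F]=1\qquad\text{if $\delta\geq0$ at some vertex of $P$.}
\end{equation}

Order the vertices of $\Delta$ once and for all, and take the pulling triangulation. In it, each face is triangulated by coning from its first vertex over its facets not containing that vertex. We claim that
\begin{equation}
\label{eq:pull}
[P]=\sum_\tau(-1)^{\dim P-\dim\tau}[\tau],
\end{equation}
where $\tau$ runs over the simplices in $P$ not contained in its boundary. This is trivial for vertices. Let $\dim P\geq1$, let $v_0$ be the first vertex of $P$, and write $F\vee v_0$ for the smallest face containing $F$ and $v_0$. The simplices in question are the cones from $v_0$ over the interior simplices of the proper faces $F$ with $F\vee v_0=P$. By induction, the right hand side of \eqref{eq:pull} equals
\[
[v_0]\sum_{F\neq P,\ F\vee v_0=P}(-1)^{\dim P-1-\dim F}[F].
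\]
If $[v_0]=0$, both sides vanish. If $[v_0]=1$, then \eqref{eq:euler} holds for all faces containing $v_0$. M\"obius inversion over these faces gives $\sum_{F\vee v_0=P}(-1)^{\dim F}[F]=0$, where now $F=P$ is included. This proves \eqref{eq:pull}.

\underline{Part 2:} Let $k_1,\dots,k_r$ be admissible and distinct modulo $M$. For $X=\Delta$ or $X=\tau$, define an $r\times r$ matrix of formal series by
\[
G^X_{jl}=\sum t^m,
\]
summed over the $m\in M$ such that $k_l-k_j+m\geq0$ at the vertices of $X$. By \eqref{eq:pull},
\[
G^\Delta=\sum_\tau(-1)^{n-\dim\tau}G^\tau .
\]
Consider the formal series $G$ for which $pG$ is a Laurent polynomial for some Laurent polynomial $p\neq0$. They form a module over the Laurent polynomials, and $G\mapsto(pG)/p$ is a well-defined linear map from this module to the field of rational functions.

If $\dim\tau<n$, then $G^\tau$ is annihilated by $1-t^m$ for a nonzero $m$ vanishing on $\tau$. So it is mapped to zero. If $\dim\tau=n$, its entries enumerate the lattice points of translated rational simplicial cones, and so belong to the module. Two rows of $G^\tau$ differ by a monomial factor if the corresponding functions $k_j$ agree on $\tau$ modulo $M$. Now $M$ has index $\vol\tau$ in the group of integer functions on the vertices of $\tau$. Hence, over the field of rational functions,
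\[
\operatorname{rank}G^\Delta\leq\sum_{\dim\tau=n}\vol\tau=V.
\]

\underline{Part 3:} Let $e(k)$ be the sum of the values of $k$ at the vertices of $\Delta$. Every term $t^m$ of $G^\Delta_{jl}$ satisfies $e(m)\geq e(k_j)-e(k_l)$. Equality forces $k_l-k_j+m=0$, that is, $j=l$ and $m=0$. The entries of $G^\Delta$ lie in the ring of series having only finitely many terms with $e(m)\leq c$ for each $c$. This ring is an integral domain containing the Laurent polynomials. In it, $\det G^\Delta$ equals $1$ plus terms with $e(m)>0$. So the determinant is a nonzero rational function, and $r=\operatorname{rank}G^\Delta\leq V$.
\end{proof}

Let $r_E$ be the number of elements of $\ccc(\coA(f))$ which meet the image of $E^\circ$ in $\T^n$.

\begin{theorem}
\label{thm:flat}
For a real flat $E$ of dimension $b\geq1$,
\[
r_E\leq K_E^{\,b}\,V_E,\qquad\text{where }K_E=\min\big(\kappa_E,\ \nu(\Delta_E)\mu_E\big).
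\]
If $b=2$, then also $r_E\leq3\mu_E^2V_E$.
\end{theorem}

\begin{proof}
Choose $\theta_1,\dots,\theta_r\in E^\circ$ representing distinct components on $\T^n$. They belong to $\Omega(f^y)$ for every $y$. We claim that for generic $y$ they lie off the shell of $f^y$. For $b=1$ the shell is the coamoeba, so this is clear. For $b\geq2$, an edge of $\Delta_E$ is the image of a proper face $\Gamma$ of $\Delta$, namely its full preimage. If $\theta_j$ lies on the corresponding part of the shell of $f^y$, then the zero set of $(f_\Gamma)_{\theta_j}$ has a fibre of dimension at least $b-1$ over $y$. The factors which are real at $\theta_j$ do not vanish at generic $y$. The zero sets of the other factors have dimension at most $a+b-2$. This proves the claim.

Choose a set $Y$ of at most $K_E$ generic points which meets every component of $\{c_vc_w\neq0\}$ for every edge $[v,w]$. The polynomial $F=\prod_{y\in Y}f^y$ has Newton polytope $|Y|\Delta_E$, and its shell is the union of the shells of its factors. By Lemma \ref{lem:edge}, each $\theta_j$ gives an admissible function for $F$. Suppose that $r>K_E^bV_E$. By Proposition \ref{pro:rank}, two of the points lie in the same cell after a translation by $2\pi\Z^b$. Lemma \ref{lem:edge} for $f^y$ then gives $\delta(v,y)=\delta(w,y)$ for all edges and all $y\in Y$. This contradicts Theorem \ref{thm:order}.

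Let $b=2$. For each edge $\Gamma=[v,w]$ of $\Delta_E$, choose one generic $y$ in each component of $\{c_vc_w\neq0\}$, and draw only the lines $\coA((f^y)_\Gamma)$. As before, the $\theta_j$ lie in distinct cells of the resulting arrangement on $\T^2$. Each cell is a polygon, determined by its lowest vertex in a generic direction and the two lines bounding it there. Identifying edges with vectors, we get
\[
r\leq\mu_E^2\sum_{\{\Gamma,\Gamma'\}}|\det(\Gamma,\Gamma')|.
\]
The sum is the Euclidean area of the zonotope $\Delta_E-\Delta_E$. This is at most six times the area of $\Delta_E$, that is, at most $3V_E$.
\end{proof}

For $E=\R^n$ we have $K_E=1$. So at most $V$ components have interior points, which is the volume bound for the closed coamoeba. For generic coefficients the same bound covers all components.

\begin{theorem}
\label{thm:generic}
Fix the support $A$. For all coefficients outside a set of measure zero, $|\ccc(\coA(f))|\leq V$.
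\end{theorem}

\begin{proof}
A holomorphic function on a domain which is real on a set of positive measure is constant. It follows that almost all coefficients have the three properties below.

(a) \emph{The roots $\rho_j$ of each edge have distinct arguments.} Generically they are simple. A constant ratio between two of them has modulus one, as is seen by specializing to a binomial.

(b) \emph{If $\dim\Gamma\geq2$, then $f_\Gamma$ is irreducible, and it is nowhere real unless $A\cap\Gamma$ is affinely independent.} Irreducibility is Bertini's theorem. If $f_\Gamma$ is real somewhere, an integral affine relation $(n_\alpha)$ on $A\cap\Gamma$ makes $\prod c_\alpha^{n_\alpha}$ real.

(c) \emph{Let $\rho_j$ be roots of distinct edges $[v_j,w_j]$ of lattice lengths $\ell_j$, and suppose that $\prod\rho_j^{\ell_jn_j}>0$ for some positive integers $n_j$. Then the truncations to these edges are binomials, and $\sum n_j(e_{w_j}-e_{v_j})=0$ in $\Z^A$.} Indeed, the product must be locally constant in the coefficients. A coefficient interior to one edge moves the root of that edge and no other, so there is no such coefficient. For binomials, $\rho_j^{\ell_j}=-c_{v_j}/c_{w_j}$.

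We first show that $k_\theta$ is admissible for every $\theta\in\Omega$. Consider the edges whose hyperplanes contain $\theta$. By (a) and Lemma \ref{lem:edge}, we can orient each of them as $[v_j,w_j]$ so that $k_\theta(w_j)-k_\theta(v_j)$ is the limit of $J_{v_jw_j}$ from the side where $\ip{w_j-v_j}{\cdot}$ is larger. If some $\eta$ satisfies $\ip{w_j-v_j}\eta>0$ for all $j$, the point $\theta+\varepsilon\eta$ shows that $k_\theta$ is admissible.

Otherwise $\sum n_j(w_j-v_j)=0$ for a nonempty subfamily and positive integers $n_j$. Since $\rho_j^{\ell_j}$ has argument $\ip{w_j-v_j}\theta$, property (c) applies. It gives $\sum n_j(\Phi_\theta(w_j)-\Phi_\theta(v_j))=0$. But for a binomial edge with our orientation, $\Phi_\theta(w_j)-\Phi_\theta(v_j)=\sigma(0^+)=-\pi$. This is a contradiction.

By Proposition \ref{pro:rank}, it remains to show that two distinct points of $\Omega$ with $k_{\theta_1}=k_{\theta_2}$ lie in the same component. By \eqref{eq:delta} and Lemma \ref{lem:strip}, it suffices to find in each component of $U_\pm$ a point where a vertex dominates in $f^\pm$. This is clear if $U_\pm$ is connected. By (a), (b) and Lemma \ref{lem:codim}, only two other cases occur. In the first, the face is an edge and $U_\pm$ consists of two half-spaces, one for each vertex. In the second, $f^\pm$ is real at $\theta_1$ and has affinely independent support. The set where it has a given sign is then convex in terms of the ratios of its monomials, hence connected. If nonempty, this set contains points where a monomial of that sign dominates.
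\end{proof}

\section{Coamoebas with many complement components}
\label{sec:count}

\subsection{Examples}
The first example is close in spirit to the lopsided example of \cite{FJ2}.

\begin{example}
\label{ex:plane}
The polynomial $f=1-3z_1+z_1^2-(1+iz_1)z_2$ has $V=3$. Its zero locus is the graph of $R(z)=(1-3z+z^2)/(1+iz)$. The variation of $\arg R$ along the ray $\arg z=t$ is $2\sigma(t)-\sigma(t-\pi/2)$. For $0<t<\pi/2$ this equals $t-5\pi/2<-2\pi$. So the whole strip $0<\theta_1<\pi/2$ lies in $\coA(f)$.

On the ray $t=0$, the argument of $R(r)$ is $\pi-\arctan r$ between the two positive roots, and $-\arctan r$ elsewhere. Its values form three disjoint open arcs, leaving three gaps. These lie in distinct components, since the components are convex and cannot cross the strip.

Next, $R(ir)=1+r-3ir/(1-r)$ has arguments filling $(-\pi/2,0)$ for $r<1$ and $(0,\pi/2)$ for $r>1$. Thus $(\pi/2,0)\in\Omega$. For $t$ slightly larger than $\pi/2$, a continuous argument along the ray starts at $0$ and ends at $t-\pi/2$. It is close to $\arg R(i/2)<0$ at $r=1/2$, and close to $\arg R(2i)>0$ at $r=2$. So it covers a fixed neighbourhood of $0$. Hence $(\pi/2,0)$ is an isolated point of $\Omega$, and $|\ccc(\coA(f))|\geq4$.
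\end{example}

In higher dimensions, one real factor with many ovals can cut a flat in several directions at once.

\begin{proposition}
\label{pro:lower}
Let $a,b,q,s,d$ be positive integers with $a+b=n$. There is an irreducible polynomial with Newton polytope $[0,b(2q+1)+s]^a\times[0,d]^b$ whose coamoeba has at least $(dq^a)^b$ complement components.
\end{proposition}

\begin{proof}
Put $P(t)=(t-1)\cdots(t-q)$ and
\[
g=\prod_{l=1}^a\big(1+P(z_l)^2\big)-1-\varepsilon,\qquad u=\prod_{l=1}^a(z_l+e^{i\gamma_l}),\qquad p=\prod_{l=1}^a(1+z_l).
\]
Choose $\gamma_l>0$ with $\sum\gamma_l<\pi/2$, generically, so that $\arg u$ takes distinct values on the grid $\{1,\dots,q\}^a$. For small $\varepsilon>0$, the subset of $\R^a_{>0}$ where $g<0$ is a small neighbourhood of this grid. Let $S$ be the set of arguments of the nonzero values of $gu$ on $\R^a_{>0}$. Then $S$ is contained in the union of $(0,\pi/2)$ and $q^a$ disjoint short closed arcs in $(\pi,3\pi/2)$, and it meets each of these arcs.

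With $X_j=p^{2q+1}z_{a+j}^d$ and $Y=gu$, define
\[
f=p^s\prod_{j=1}^b(X_j-Y).
\]
This polynomial has the stated Newton polytope. A point $(0,\theta'')$ belongs to $\Omega$ if and only if $d\theta''_j\notin S$ for all $j$. We can therefore choose $(dq^a)^b$ points in distinct components of the complement of $\coA(f)$ within the subtorus $0\times\T^b$, all satisfying $d\theta_j''\notin\overline S$.

Because of the factor $p$, the coamoeba contains the hyperplanes $\theta_l\equiv\pi$ for $l\leq a$. A segment in $\Omega$ joining lifts of two chosen points would thus be parallel to $0\times\R^b$, which is impossible. By Proposition \ref{pro:convex}, the points lie in distinct components on $\T^n$.

To achieve irreducibility, add to $f$ a small generic linear combination of the polynomials
\[
(z')^\alpha\,Y^{b-|J|}\prod_{j\in J}X_j,\qquad\alpha\in\{0,\dots,s\}^a,\quad J\subset\{1,\dots,b\}.
\]
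Their span contains $f$, has no fixed component, and defines a generically finite map. So the resulting polynomial $\tilde f$ is irreducible by Bertini's theorem, and its Newton polytope is unchanged. On the orthants of the chosen points we have $|X_j-Y|\geq c(|X_j|+|Y|)$ for some $c>0$, so $\tilde f/f$ is uniformly close to $1$ there. The points thus stay in the complement and keep their functions $k_\theta$.

For a given pair of points, equality of the functions $k_\theta$ can hold for at most one relative translation by $2\pi\Z^n$. So there are only finitely many segments to check. Each of them meets $\coA(f)$. By Hurwitz's theorem in a strip as in Lemma \ref{lem:strip}, it also meets $\coA(\tilde f)$ if the perturbation is small.
\end{proof}

\subsection{The order of growth}
We need one more estimate before summing over the flats.

\begin{lemma}
\label{lem:geometry}
Let $E$ be a real flat of codimension $a$, where $1\leq a\leq n-1$. Then $\nu^a\lesssim V^{a-1}V_E$. If $\Delta\subset[0,d]^n$, then also $V/V_E\lesssim d^a$.
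\end{lemma}

\begin{proof}
Let $Q=\Delta-\Delta$. Among the sections of $Q$ parallel to $L$, the central one has the largest volume. Also $\pr Q=\Delta_E-\Delta_E$ fits into $(b+1)\Delta_E$. Hence
\[
V\leq\vol Q\lesssim\vol(Q\cap L)\,V_E .
\]
Some projection onto $a$ coordinates is injective on $L$, and it maps $L\cap\Z^n$ into $\Z^a$. If $\Delta\subset[0,d]^n$, this gives $\vol(Q\cap L)\lesssim d^a$, proving the second claim.

By Minkowski's theorem, there is a primitive lattice vector $u\in\lambda Q\cap L$ with $\lambda^a\lesssim V_E/V$. The segment $[0,u]$ fits into $\lambda\Delta$. By \eqref{eq:product}, the projection $\Delta'$ of $\Delta$ along $u$ has volume at most $\lambda V$. A face of $\Delta$ is either the preimage of a face of $\Delta'$, or projects onto a cell of one of the two lattice subdivisions of $\Delta'$ given by the upper and lower boundary of $\Delta$. Each of these can be refined to a triangulation with at most $\vol\Delta'$ maximal simplices. Thus $\nu\lesssim\vol\Delta'\leq\lambda V$, which proves the first claim.
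\end{proof}

\begin{theorem}
\label{thm:main}
Let $n\geq2$ and $V\geq1$. The maximum of $|\ccc(\coA(f))|$, over all $f$ in $n$ variables whose Newton polytope has full dimension and normalized volume at most $V$, is $\asymp V^{n-1}$. The same holds for the maximum over irreducible $f$.
\end{theorem}

\begin{proof}
For the lower bound take $a=s=d=1$ in Proposition \ref{pro:lower}. This gives volume $\asymp q$ and at least $q^{n-1}$ components. For bounded $V$, take $1+z_1+\dots+z_n$.

For the upper bound, let $V=\vol\Delta$. Every point of $\Omega$ either lies in $E^\circ$ for a real flat of dimension $b\geq1$, or is one of the points of Proposition \ref{pro:flats}(iii). By Theorem \ref{thm:flat}, the flat $\R^n$ contributes at most $V$.

Let $2\leq b\leq n-1$. We claim that $r_E\lesssim\kappa_EV^{b-1}$. For $b=2$, Theorem \ref{thm:flat} and Proposition \ref{pro:flats}(ii) give $r_E\leq3\kappa_E\mu_EV_E\lesssim\kappa_EV$. For $b\geq3$ they give, together with \eqref{eq:BL},
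\[
r_E\leq\kappa_E\big(\nu(\Delta_E)\mu_E\big)^{b-1}V_E\lesssim\kappa_EV^{b-1}V_E^{\,1-2(b-1)/(b+1)}\leq\kappa_EV^{b-1}.
\]
Now use Proposition \ref{pro:flats}(i), and apply Lemma \ref{lem:geometry} to a flat of codimension $a$ with minimal $V_E$. We obtain
\[
\sum_{\codim E=a}\kappa_E\lesssim\frac{\nu^aV}{\min V_E}\lesssim V^a .
\]
So the flats of dimension $b$ contribute $\lesssim V^{a+b-1}=V^{n-1}$.

For $b=1$ we have $r_E\leq\kappa_EV_E$. If $n\geq3$, then by Proposition \ref{pro:flats} and \eqref{eq:BL}, the lines and the remaining points contribute
\[
\lesssim\nu^{n-1}V\lesssim V^{1+(n-1)^2/(n+1)}\leq V^{n-1}.
\]
If $n=2$, there are no remaining points. In this case $\Sigma$ is a translate of $\Delta-\Delta$, which fits into $3\Delta$. So the lines contribute $\lesssim\MV(\Sigma,\Delta)\leq3V$.
\end{proof}

The polytopes used above are long and thin. For $n\geq3$, the number of components can also outgrow the volume under dilation of a fixed polytope.

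\begin{theorem}
\label{thm:cube}
Let $n\geq2$. If $\Delta\subset[0,d]^n$ has $\nu$ faces, then
\[
|\ccc(\coA(f))|\lesssim\nu^{n-1}d^{\lfloor(n+1)^2/4\rfloor}.
\]
For $\Delta=[0,d]^n$, the maximum of $|\ccc(\coA(f))|$ is $\asymp d^{\lfloor(n+1)^2/4\rfloor}$.
\end{theorem}

\begin{proof}
Let $1\leq b\leq n-1$. By Theorem \ref{thm:flat}, Proposition \ref{pro:flats} and Lemma \ref{lem:geometry},
\[
\sum_{\dim E=b}r_E\leq\sum_{\dim E=b}\kappa_EV_E(\nu\mu_E)^{b-1}\lesssim\nu^{n-1}Vd^{a(b-1)}\lesssim\nu^{n-1}d^{(a+1)b}.
\]
The flat $\R^n$ and the remaining points contribute $\lesssim\nu^{n-1}d^n$. The largest value of $(a+1)b$ is $\lfloor(n+1)^2/4\rfloor\geq n$, attained for $a=\lfloor n/2\rfloor$. This proves the upper bound.

For the lower bound take this $a$, and apply Proposition \ref{pro:lower} with $q=\lfloor(d-b-1)/(2b)\rfloor$ and $s=d-b(2q+1)$. For the finitely many $d$ with $q<1$, take $\prod_j(1+z_j)^d$.
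\end{proof}

\begin{remark}
We have not determined the best constants, even for $n=2$. Nor do we know whether the factor $\nu^{n-1}$ in Theorem \ref{thm:cube} can be dropped.
\end{remark}

\end{document}
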